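# A short proof that subcubic oriented graphs have CAI-partitions, without planarity or bipartiteness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cambie, Dross, Knauer, La and Valicov proved by discharging that the vertices of every planar bipartite 2-connected subcubic oriented graph can be partitioned into a connected acyclic set and an independent set. We give a short inductive proof that uses only blocks and Menger's theorem. It does not use planarity, and it needs bipartiteness only to exclude directed triangles. This answers a question of the same authors. In fact three directed triangles may be allowed, which is best possible.

## 1. Introduction

An *oriented graph* is an orientation of a finite simple graph. Degrees, independence and connectivity refer to the underlying graph. *Subcubic* means of maximum degree at most 3, and *acyclic* means without directed cycles. A *CAI-partition* of $G$ is a partition $V(G)=A\cup I$ such that $G[A]$ is connected and acyclic and $I$ is independent.

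### Known results

The following is the main theorem of Cambie, Dross, Knauer, La and Valicov [2].

**Theorem A.** *Every planar bipartite 2-connected subcubic oriented graph has a CAI-partition.*

To my knowledge, theirs is the only previous proof. It restricts a minimal counterexample through twelve lemmas, several with long case analyses, and then applies Euler's formula and discharging. The authors show that none of the hypotheses, except possibly planarity, can simply be dropped. They ask whether every bipartite, or even triangle-free, 2-connected subcubic oriented graph has a CAI-partition.

The undirected analogue, a partition into an induced tree and an independent set, was studied by Payan and Sakarovitch [6]. Alt, Payne, Schmidt and Wood [1] studied it in connection with Barnette's conjecture, a proof of which has recently been announced [5]. Theorem A does not follow by forgetting orientations, since the cube has no such undirected partition [2].

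### What is new

We give a short proof of a stronger statement.

**Theorem 1.** *Every 2-connected subcubic oriented graph without directed triangles has a CAI-partition.*

Bipartite graphs have no triangles. So Theorem 1 contains Theorem A and answers both forms of the question in [2]. Section 2 contains the whole proof. It is one induction, in which we delete a vertex, treat each remaining block separately, and make at most one exchange. No result of [2] is used.

A few more lines, in Section 3, give the sharp form.

**Theorem 2.** *Every 2-connected subcubic oriented graph with at most three directed triangles has a CAI-partition. The number three cannot be replaced by four.*

The use of non-separating independent sets to break cycles in subcubic graphs is classical [7, 8]. The idea of deleting a vertex that has degree 3 within a 2-connected subgraph appears, for example, in [4], and local exchanges appear in both [2] and [4]. The new ingredient here is the induction hypothesis, Proposition 4.

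### Standard facts

A 2-connected graph has at least three vertices. (If $K_1$ and $K_2$ are admitted, the theorems hold for them with $I=\emptyset$.) By a *block* we mean a maximal 2-connected subgraph, so bridges do not count as blocks. We use only the following textbook facts [3, Chapter 3].

* Blocks are induced subgraphs, and every cycle lies in a block. Two blocks share at most one vertex. In a subcubic graph they are therefore disjoint, since a shared vertex would have degree at least 4.
* If $B$ is a block of a connected graph $H$, then each component of $H-V(B)$ has exactly one neighbour in $B$. Thus all paths from a given vertex $u$ to $B$ first meet $B$ at the same vertex, the *gate* of $u$ in $B$. A vertex of $B$ is its own gate.
* (Menger.) If $C$ is a cycle in a 2-connected graph and $u\notin V(C)$, then some path through $u$ meets $C$ exactly in its two distinct ends.

## 2. Proof of Theorem 1

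We work with *mixed graphs*: simple graphs in which some of the edges are oriented. The oriented edges are *arcs*, and a directed cycle must consist entirely of arcs. A vertex of degree 3 is *cubic*, and $T(G)$ denotes the set of cubic vertices of $G$.

Call a set $I$ **good** for $G$ if $I\subseteq T(G)$, the set $I$ is independent, and $G-I$ is connected and acyclic. The requirement $I\subseteq T(G)$ lets us combine good sets of different blocks.

**Lemma 3.** *Let $v$ be a cubic vertex of a 2-connected subcubic mixed graph $G$. For a block $B$ of $G-v$, let $L_B$ be the set of vertices of $B$ that are cubic in $G$ but not in $B$.*

*(a) Every vertex of $L_B$ is the gate in $B$ of a neighbour of $v$, where gates are taken in $G-v$.*

*(b) If every block $B$ of $G-v$ has a good set $I_B$, then $I=\{v\}\cup\bigcup_B I_B$ is good for $G$.*

*Proof.* (a) A vertex $x\in L_B$ has a neighbour $w\notin V(B)$. If $w=v$, we are done, since $x$ is its own gate. Otherwise $w$ lies in a component of $(G-v)-V(B)$ whose only neighbour in $B$ is $x$. As $x$ is not a cut-vertex of $G$, this component contains a neighbour of $v$. The gate of that neighbour is $x$.

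(b) The blocks are disjoint, and each vertex of $I_B$ has all three of its neighbours in $B-I_B$. Hence $I$ is independent. Every cycle of $G-v$ lies in a block, so $G-I$ is acyclic. Finally, any two vertices of $G-I$ are joined by a path in $G-v$. Whenever this path passes through a vertex of some $I_B$, we can bypass that vertex within the connected graph $B-I_B$. So $G-I$ is connected. ∎

Deleting a vertex can reduce the number of cubic vertices on the remaining cycles. To compensate, we allow three extra vertices to be counted. A **padding** of $G$ is a set $Z$ of at most three vertices such that every directed cycle of $G$ has at least four vertices in $T(G)\cup Z$.

**Proposition 4.** *Every 2-connected subcubic mixed graph $G$ that has a padding has a good set.*

*Proof.* We use induction on $|V(G)|$. If $G$ is acyclic, then $\emptyset$ is good. So assume that $G$ has a directed cycle. Let $Z$ be an inclusion-minimal padding. Since $|Z|\le 3$, every directed cycle contains a cubic vertex.

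Suppose first that $Z=\emptyset$. Let $v$ be any cubic vertex. For each block $B$ of $G-v$, Lemma 3(a) gives $|L_B|\le3$, so $L_B$ is a padding of $B$. We finish by induction and Lemma 3(b).

Now suppose that there is a vertex $z\in Z$. Since $Z\setminus\{z\}$ is not a padding, some directed cycle $C$ through $z$ has at most three cubic vertices. Note that $|Z\setminus V(C)|\le 2$.

**Step 1.** *There is a cubic vertex $v$ on $C$ such that every block of $G-v$ disjoint from $C$ contains at most one vertex of $Z$.*

If $|Z\setminus V(C)|\le1$, any cubic vertex on $C$ will do. Otherwise $z$ is the only vertex of $Z$ on $C$, so $C$ has exactly three cubic vertices. Choose $z'\in Z\setminus V(C)$ and a path $P$ through $z'$ that meets $C$ exactly in its two ends. These ends are cubic. Let $v$ be the third cubic vertex on $C$.

The path $P$ and a subpath of $C-v$ form a cycle in $G-v$. Thus the block of $G-v$ containing $z'$ meets $C$. Neither $z$ nor $z'$ lies in a block disjoint from $C$, as required.

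**Step 2.** *Let $G'$ be obtained from $G$ by erasing the orientations of the edges of $C$. Then $G'$ has a good set $I$ containing $v$.*

In a subcubic graph, two cycles with a common vertex have a common edge. So every directed cycle of $G'$ is disjoint from $C$. For a block $B$ of $G'-v$, put
$$Z_B=\bigl(L_B\cup (Z\cap V(B))\bigr)\setminus V(C).$$
Every directed cycle of $B$ has at least four vertices in $T(B)\cup Z_B$. To bound $|Z_B|$, we use Lemma 3(a) and the fact that two of the three neighbours of $v$ are the ends of the path $C-v$.

* If $B$ meets $C$, the gates of these two neighbours lie on $C$. So $|L_B\setminus V(C)|\le1$, and $|Z_B|\le 1+|Z\setminus V(C)|\le3$.
* If $B$ is disjoint from $C$, these two neighbours have the same gate. So $|L_B|\le2$, and $|Z_B|\le2+1$ by Step 1.

Hence $Z_B$ is a padding of $B$. Induction and Lemma 3(b), applied to $G'$, give the set $I$.

**Step 3.** *Either $I$ is good for $G$, or it becomes good after one exchange.*

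If $G-I$ is acyclic, we are done. Otherwise let $D$ be a directed cycle of $G-I$. It shares an edge with $C$, since $G'-I$ is acyclic. It differs from $C$, since it avoids $v$. Take a maximal common directed subpath of $C$ and $D$, say from $x$ to $y$.

The cycle $D$ enters $x$ and leaves $y$ by arcs not in $C$. So $v,x,y$ are distinct cubic vertices, and they are all the cubic vertices on $C$. For each of them, call its incident edge not in $C$ its *third edge*. The third edge at $x$ points towards $x$, and the third edge at $y$ points away from $y$.

Reversing all arcs of $G$ preserves good sets and interchanges the roles of $x$ and $y$. We may therefore assume that the third edge at $v$ is unoriented or points towards $v$. Now a directed cycle can leave $C$ only at $y$. Thus
$$\text{every directed cycle of $G$ that meets $C$ contains $y$.}\tag{$*$}$$

Put $J=I\setminus\{v\}$. We show that the set $J\cup\{y\}\subseteq T(G)$ is good for $G$. Note that $J$ is disjoint from $C\cup D$, because $J$ consists of cubic vertices, avoids $D$, and contains none of $v,x,y$.

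* *Independence.* All three neighbours of $y$ lie in $C\cup D$, so none is in $J$.
* *Connectivity.* The graph $G-J$ is connected, since $G-I$ is connected and contains the neighbours of $v$. The paths $C-y$ and $D-y$ lie in $G-J-y$, share the vertex $x$, and together contain all neighbours of $y$. So $G-J-y$ is connected too.
* *Acyclicity.* By $(*)$, a directed cycle of $G-J-y$ would be disjoint from $C$. It would then be a directed cycle of $G'-I$, which is impossible. ∎

**Proof of Theorem 1.** Erase the orientation of every edge incident with a vertex of degree 2. Each remaining directed cycle has at least four vertices, all cubic, so $\emptyset$ is a padding. Proposition 4 gives an independent set $I_0$ such that $G-I_0$ is connected and, in the original orientation, every directed cycle of $G-I_0$ contains a vertex of degree 2 in $G$.

Let $I\supseteq I_0$ be maximal subject to $I$ being independent and $G-I$ being connected. Suppose that $G-I$ has a directed cycle, and let $w$ be a vertex on it of degree 2 in $G$. Both neighbours of $w$ lie on this cycle. Hence $I\cup\{w\}$ is independent and $G-I-w$ is connected, contradicting maximality. So $(V(G)\setminus I,\,I)$ is a CAI-partition. ∎

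This completes the proof of Theorem A as well.

## 3. Proof of Theorem 2

Let $G$ be a 2-connected subcubic oriented graph with at most three directed triangles. Again erase the orientation of every edge incident with a vertex of degree 2. Choose an arc in each remaining directed triangle, and replace each chosen arc by a directed path of length 2 in the same direction. The resulting mixed graph $H$ is 2-connected and subcubic, and its new vertices form a padding. By Proposition 4, it has a good set $I_0\subseteq T(H)=T(G)$.

The two ends of a chosen arc cannot both lie in $I_0$. If they did, the new vertex between them would be isolated in the connected graph $H-I_0$, which also contains their other neighbours. So $I_0$ is independent in $G$.

A path in $H-I_0$ between vertices of $G$ gives a path in $G-I_0$, so $G-I_0$ is connected. Every directed cycle of $G-I_0$ contains a vertex of degree 2 in $G$, since otherwise it would give a directed cycle of $H-I_0$. The second paragraph of the proof of Theorem 1 now yields a CAI-partition.

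For sharpness we use an example from [2]. Orient the truncated tetrahedron so that its four triangles, which are disjoint, are all directed. This graph is 2-connected and cubic, with 12 vertices and 18 edges. An independent set $I$ meeting all four triangles has exactly four vertices. Then $G-I$ has 8 vertices and $18-12=6$ edges, so it is disconnected. ∎
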